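# Sums of square roots without the subspace theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbrand, Haeberle and Singer used the subspace theorem to prove a singly exponential lower bound for nonzero integer combinations of fixed square roots. We give a short elementary proof that assumes no theorem of Diophantine approximation or of the geometry of numbers. The main simplification is in the nonvanishing step, Roth's lemma, which we prove by factoring a polynomial, taking a discriminant, and repeating.

## 1. Introduction

Write $\|x\|$ for the maximum norm. The main theorem of [EHS] is the following.

**Theorem A.** *For positive integers $a_1,\dots,a_n$ there is $\gamma>0$ such that, whenever $x\in\mathbb Z^n$ and $E=\sum x_i\sqrt{a_i}\ne0$,*
$$|E|\ge\gamma\,(n\|x\|)^{-2n}.$$

We prove a stronger statement, which takes no extra work.

**Theorem B.** *For real algebraic numbers $\beta_1,\dots,\beta_n$ and $\varepsilon>0$ there is $\gamma>0$ such that, whenever $x\in\mathbb Z^n$ and $E=\sum x_i\beta_i\neq0$,*
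$$|E|\ge\gamma\,\|x\|^{-(n-1+\varepsilon)}.$$

Theorem A follows by taking $\beta_i=\sqrt{a_i}$ and $\varepsilon=1$. As in [EHS], the constant $\gamma$ is ineffective.

### Previous results

Multiplying conjugates gives an explicit bound with exponent $2^n-1$ [BFMS]. The recent refinement [AFIT] has exponent $2^{n-1}-1$.

The proof in [EHS] combines Minkowski's second theorem with Schmidt's theorem on simultaneous approximation. A shorter route is to quote Theorem B, which is itself due to Schmidt [S1] and is a standard corollary of the subspace theorem. Both routes leave the difficulty inside the quoted theorem.

Schmidt's method is presented in [S2, Chapters IV–VI], [BG, Chapters 6–7] and [GLR]. Faltings and Wüstholz [FW] gave another proof, using algebraic geometry and Faltings's product theorem.

Some argument of Roth's type is to be expected. Let $\theta$ be the sum of the square roots of $n-1$ distinct primes. Theorem A gives $|\theta-p/q|\gg q^{-2n-1}$. For $n\ge9$ this beats the exponent $\sqrt{2\deg\theta}=2^{n/2}$ of Dyson and Gelfond, the best general result before Roth [R].

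### What is new

The contribution is the proof. It should be compared with the earlier proofs *including* the theorem they quote. We keep the Roth–Schmidt strategy of an auxiliary polynomial and exterior powers, and replace its main tools as follows.

| Classical proof | This proof |
|---|---|
| Generalized Wronskians, Roth's lemma, and its extension to linear forms | One discriminant per variable (Lemma 1) |
| Index theorem, estimates for higher derivatives, and a grid lemma | One expansion of the auxiliary polynomial (Proposition 2) |
| Minkowski's second theorem, Davenport's or Evertse's lemma, and Mahler's theorem on compound bodies | One projection argument (Lemma 3) and trivial bounds for minors |

The main new ingredient is the proof of Lemma 1, which I have not seen elsewhere. We state Roth's lemma as an inequality between two quantities that are additive on products, so only irreducible polynomials need to be considered. For these, a single derivative and a resultant eliminate a variable.

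Intersecting a polynomial with its derivatives is also the idea behind the product theorem [F], and our column count in the resultant imitates Roth's count in the Wronskian. The counting and pigeonhole steps in Proposition 2 are classical. Lemma 3 is a version of Evertse's lemma [E], proved by Hermite's method of projection.

Beyond undergraduate algebra, we use only Chebyshev's inequality and Jensen's formula.

## 2. Nonvanishing by discriminants

For a polynomial $P$, let $|P|$ be the sum of the absolute values of its coefficients. The Mahler measure $M(P)$ is the exponential of the mean of $\log|P(\zeta)|$ over points $\zeta$ whose coordinates lie on the unit circle. It is multiplicative. For a nonzero integer polynomial,
$$1\le M(P)\le |P|\le 2^{\sum_z\deg_zP}M(P),\tag{1}$$
where $z$ runs over the variables [M]. The middle inequality is immediate. For the other two, write $P=\sum_{t=0}^dp_tz^t$. The formulas of Jensen and Vieta give $M(p_t)\le\binom dtM(P)$, and one iterates this over the variables.

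Fix $m,N\ge1$ and $\delta>0$. Let $X=(X_1,\dots,X_m)$ consist of $m$ blocks of $N$ variables, and let $\deg_j$ denote total degree in $X_j$. Suppose that $R\ge1$, positive integers $h_j$, and linear forms $\ell_j\in\mathbb Z[X_j]$ with coprime coefficients satisfy
$$h_1\ge R,\qquad h_{j+1}\ge Rh_j,\qquad |\ell_j|\ge e^{\delta h_j}.\tag{2}$$

**Index.** In each block choose a variable $z_j$ that occurs in $\ell_j$. Replacing each $z_j$ by $\ell_j$ is a change of coordinates over $\mathbb Q$. Give $\ell_j$ weight $h_j$, and give the other coordinates weight $0$. The *index* $\operatorname{ind}P$ is the least weight of a monomial of $P$ in these coordinates, with $\operatorname{ind}0=\infty$. The index of a sum is at least the least index of its terms.

**Size.** For nonzero $P\in\mathbb Z[X]$ put
$$s(P)=R\log M(P)+\sum_jh_j\deg_jP.$$
Both index and size are nonnegative and additive on products. Since every $h_j\ge R$, (1) gives
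$$R\log|P|\le N s(P).\tag{3}$$

**Lemma 1.** *Let $0<\eta\le1$. If $R$ is large enough in terms of $m,N,\delta,\eta$, then every nonzero $P\in\mathbb Z[X]$ satisfies*
$$\operatorname{ind}P\le\eta\, s(P).$$

*Proof.* We use induction, for all $\eta$ at once, on the number of the variables $z_1,\dots,z_m$ that occur in $P$. If none occurs, the index is $0$. By additivity we may assume that $P$ is irreducible in $\mathbb Z[X]$. Put $s=s(P)$ and suppose that $\operatorname{ind}P>\eta s$.

If just one $z_j$ occurs, positive index means that $\ell_j$ divides $P$. By Gauss's lemma, $P=\pm\ell_j$. Then $\operatorname{ind}P=h_j$, while $s\ge R\delta h_j/N$ by (2) and (3). This is impossible for $R\ge N/(\delta\eta)$.

So suppose that $z_i$ and $z_j$ both occur, with $i<j$. Put $d=\deg_{z_i}P$ and $k=2d-1$. Since $s\ge h_j\ge Rh_i$ and $s\ge dh_i$,
$$h_i\le s/R,\qquad kh_i\le2s.\tag{4}$$
Let $P'=\partial P/\partial z_i$ and $\Delta=\operatorname{Res}_{z_i}(P,P')$. Up to sign, $\Delta$ is the $k\times k$ determinant whose rows list the coefficients of $1,z_i,\dots,z_i^{k-1}$ in
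$$z_i^aP\quad(0\le a<d-1),\qquad z_i^aP'\quad(0\le a<d).$$
As $P$ is irreducible, $\Delta$ is a nonzero integer polynomial. It involves fewer of the variables $z_1,\dots,z_m$ than $P$ does.

*The size of $\Delta$.* Expanding the determinant gives $|\Delta|\le(d|P|)^k$. In each block, the degree of $\Delta$ is at most $k$ times that of $P$. Using (3) and $R\log d\le h_id\le s$, we get
$$s(\Delta)\le(N+2)ks.\tag{5}$$

*The index of $\Delta$.* Resultants are invariant under translation of the variable. So using $\ell_i$ in place of $z_i$ only multiplies $\Delta$ by a nonzero rational number. Write $P=\sum_tp_t\ell_i^t$ with each $p_t$ free of $z_i$. Then $\operatorname{ind}p_t\ge\eta s-th_i$.

Column $t$ of the new determinant, for $1\le t\le k$, contains only integer multiples of $p_0,\dots,p_t$. If $t\le\lceil\eta k/8\rceil$ and $R\ge4/\eta$, then (4) gives
$$th_i\le\eta s/4+s/R\le\eta s/2.$$
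Thus every entry in the first $\lceil\eta k/8\rceil$ columns has index at least $\eta s/2$. Hence
$$\operatorname{ind}\Delta\ge\eta^2ks/16.$$

But the induction hypothesis, with $\eta^2/(17(N+2))$ in place of $\eta$, and (5) give $\operatorname{ind}\Delta\le\eta^2ks/17$ for large $R$. Since $s>0$, this is a contradiction. ∎

## 3. The auxiliary polynomial

Let $\mathcal O\subset\mathbb R$ be a subring with a finite $\mathbb Z$-basis, of size $g$. The next result says that the integer points in a box of small volume, with faces defined over $\mathcal O$, cannot generate a hyperplane lattice of large height.

**Proposition 2.** *Fix $W\in GL_N(\mathcal O)$ and $\delta>0$. There are only finitely many positive integers $h$ for which some $U\in GL_N(\mathbb Z)$ and $c_1,\dots,c_N\in[-h,h]$ satisfy:*

- (a) $c_1+\dots+c_N\le-\delta h$;
- (b) *for each $i$, $|(WU)_{it}|\le e^{c_i}$ when $t<N$, and $|(WU)_{iN}|\le e^{c_i+h}$;*
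- (c) *the last row of $U^{-1}$ has an entry of absolute value at least $e^{\delta h}$.*

*Proof.* Suppose there are infinitely many. Fix $m>2N/\delta$ so large that
$$\frac{m}{(\delta m/N-2)^2}\le\frac1{2g}.\tag{6}$$
Let $R$ be large in terms of $m,W,\mathcal O,\delta$. Choose admissible values $h_1,\dots,h_m$ with $h_1\ge R$ and $h_{j+1}\ge Rh_j$, and corresponding $U_j$ and $c_{j1},\dots,c_{jN}$. Let $\ell_j$ be the last coordinate of $U_j^{-1}X_j$. Its coefficients are coprime, and (c) shows that (2) holds. Put
$$D=h_1\cdots h_m,\qquad d_j=D/h_j,\qquad d=\sum_jd_j\le mD/R.$$

*Step 1: few monomials are heavy.* Consider the monomials $Y^u=\prod Y_{ji}^{u_{ji}}$ of degree exactly $d_j$ in each block $Y_j$. Their number $T$ is at most $N^d$. Put $w(u)=\sum_{j,i}u_{ji}c_{ji}$, and call $Y^u$ *heavy* if $w(u)>-2D$.

For a uniformly random monomial, the $m$ blocks contribute independently to $w(u)$. Each contribution lies in $[-D,D]$. By symmetry $u_{ji}$ has mean $d_j/N$, so by (a) each contribution has mean at most $-\delta D/N$. Thus $w(u)$ has mean at most $-\delta mD/N$ and variance at most $mD^2$. By Chebyshev's inequality and (6), at most $T/(2g)$ monomials are heavy.

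*Step 2: remove the heavy monomials.* We seek a nonzero $P\in\mathbb Z[X]$, homogeneous of degree $d_j$ in each $X_j$, such that
$$F(Y)=P(W^{-1}Y_1,\dots,W^{-1}Y_m)$$
has no heavy monomial. In a fixed $\mathbb Z$-basis of $\mathcal O$, this asks that at most $T/2$ integer linear forms in the $T$ coefficients of $P$ vanish.

Each coefficient of these forms is a coordinate of a sum of at most $N^d$ products of $d$ entries of $W^{-1}$. Multiplication by such an entry acts on $\mathcal O$ as a fixed integer matrix. So these coefficients are bounded by a positive integer $K=e^{O(d)}$.

There are $(2TK+1)^T$ integer points in $[0,2TK]^T$. On them the forms take at most $(4T^2K^2+1)^{T/2}$ tuples of values, which is fewer. The difference of two points with the same values gives $P$, with
$$|P|,\ |F|\le e^{Cd},$$
where $C$ depends only on $W$ and $\mathcal O$. In particular,
$$s(P)\le RCd+mD\le(C+1)mD.\tag{7}$$

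*Step 3: $P$ has large index.* The polynomial
$$G(Z)=P(U_1Z_1,\dots,U_mZ_m)=F(WU_1Z_1,\dots,WU_mZ_m)$$
has integer coefficients. Under the last substitution, each monomial $Y^u$ expands into $N^d$ terms. By (b), a term with monomial $Z^v$ has coefficient of absolute value at most $\exp\big(w(u)+\sum_jv_{jN}h_j\big)$.

So if $\sum_jv_{jN}h_j\le D$, the coefficient of $Z^v$ in $G$ has absolute value at most
$$|F|\,N^de^{-2D+D}\le\exp\big((C+\log N)mD/R-D\big).$$
For large $R$ this is less than $1$, so the coefficient is zero.

Now substitute $Z_j=U_j^{-1}X_j$, so that $Z_{jN}=\ell_j$. It follows that $\operatorname{ind}P>D$. By (7), this contradicts Lemma 1 with $\eta=1/((C+1)m)$. ∎

## 4. A lattice basis

**Lemma 3.** *Let $\Lambda\subset\mathbb R^n$ be a lattice, and let $\lambda_1$ be the least norm of a nonzero vector in it. There are numbers $\lambda_2,\dots,\lambda_n$ with*
$$\lambda_{t+1}\ge\lambda_t/2,\qquad\lambda_1\cdots\lambda_n=\det\Lambda,$$
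*a permutation $\pi$, and a matrix $B$ whose columns are a basis of $\Lambda$, such that*
$$|B_{it}|\le\min(\mu_{\pi(i)},\mu_t),\qquad\text{where }\mu_t=\lambda_1+\dots+\lambda_t.$$

*Proof.* The case $n=1$ is clear. Let $b$ be a shortest nonzero vector, and permute coordinates so that its first coordinate is $\pm\lambda_1$. Project $\Lambda$ along $b$ onto the hyperplane $y_1=0$. Since $b$ is primitive, the image $\Lambda'$ is a lattice of determinant $\det\Lambda/\lambda_1$.

Every $y\in\Lambda'$ has a lift $y+\tau b\in\Lambda$ with $|\tau|\le1/2$. In particular, $\|y\|\ge\lambda_1/2$ if $y\ne0$. Apply induction to $\Lambda'$, numbering from $2$ to $n$. Lift the resulting basis in this way, and add $b$ as the first column. The entries in the first row and column are bounded by $\lambda_1$, and lifting changes each other entry by at most $\lambda_1/2$. ∎

Since $\lambda_t\le\mu_t\le2^n\lambda_t$, the increasing sequence $(\mu_t)$ satisfies
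$$\det\Lambda\le\mu_1\cdots\mu_n\le2^{n^2}\det\Lambda.\tag{8}$$

## 5. Proof of Theorem B

Implied constants in this section depend only on the $\beta_i$ and $\varepsilon$.

We may assume $\beta_1\ne0$. The rational span of the numbers $\beta_i/\beta_1$ has a basis of at most $n$ algebraic integers, beginning with $1$. A fixed nonzero multiple of $E$ has integer coordinates $O(\|x\|)$ in this basis. So it suffices to treat
$$L(x)=\alpha_1x_1+\dots+\alpha_nx_n,$$
where $\alpha_1=1,\alpha_2,\dots,\alpha_n$ are real algebraic integers, linearly independent over $\mathbb Q$. The case $n=1$ is trivial, so let $n\ge2$.

Let $g$ be the rank of $\mathcal O=\mathbb Z[\alpha_2,\dots,\alpha_n]$. For nonzero $y\in\mathbb Z^n$, the number $L(y)$ has at most $g$ conjugates. Each is $O(\|y\|)$, and their product is a nonzero integer. Hence
$$|L(y)|\gg\|y\|^{-g}.\tag{9}$$

Suppose the theorem fails. Then there are $x\in\mathbb Z^n$ with $H=\|x\|$ arbitrarily large and $|L(x)|\le H^{-(n-1+\varepsilon)}$. From these we construct the data forbidden by Proposition 2.

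**A gap.** Put $Q=H^{n+\varepsilon}$ and $S=\operatorname{diag}(Q,1,\dots,1)$. Let $A\in GL_n(\mathcal O)$ be the matrix of $y\mapsto(L(y),y_2,\dots,y_n)$. The lattice $SA\mathbb Z^n$ has determinant $Q$. Its nonzero vectors have norm at least $1$, and $\|SAx\|\le H$.

Lemma 3 and (8) give a basis matrix $B=SAV$, with $V\in GL_n(\mathbb Z)$, for which
$$1\le\mu_1\le H,\qquad Q\le\mu_1\cdots\mu_n\ll Q.$$
Thus $\mu_n/\mu_1\ge Q^{1/n}/H=H^{\varepsilon/n}$. So for some $1\le k<n$,
$$\rho:=\mu_{k+1}/\mu_k\ge H^{\varepsilon/n^2}.$$
Passing to a subsequence, we may assume that $k$ is the same for all $x$.

**Conditions (a) and (b).** Put $r=n-k$ and $N=\binom nr$. A hat will denote the $N\times N$ matrix of $r\times r$ minors of an $n\times n$ matrix. Its rows and columns are indexed by the $r$-element subsets of $\{1,\dots,n\}$, with $J_0=\{k+1,\dots,n\}$ last. By the Cauchy–Binet formula, this operation respects products. Therefore
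$$W:=\widehat A\in GL_N(\mathcal O),\qquad U:=\widehat V\in GL_N(\mathbb Z),\qquad\widehat B=\widehat S\,WU.$$
The matrix $W$ does not depend on $x$. The matrix $\widehat S$ is diagonal, with entry $Q_I=Q$ if $1\in I$ and $Q_I=1$ otherwise.

Write $\mu_J=\prod_{t\in J}\mu_t$. Bounding a minor of $B$ by rows or by columns gives
$$|(WU)_{IJ}|\le r!\,\min(\mu_{\pi(I)},\mu_J)/Q_I.$$
Also $\mu_J\le\mu_{J_0}/\rho$ for every $J\neq J_0$. Define $c_I$ by
$$e^{c_I}=\frac{r!\,\mu_{\pi(I)}}{Q_I}\times\begin{cases}1/\rho&\text{if }\pi(I)=J_0,\\1&\text{otherwise.}\end{cases}$$
Then $|(WU)_{IJ}|\le e^{c_I}$ for $J\ne J_0$, and $|(WU)_{IJ_0}|\le\rho e^{c_I}$.

Since $1\le\mu_t\ll Q$, there is a constant $C_1$ such that $h=\lceil C_1\log H\rceil$ bounds $\log\rho$ and every $|c_I|$. This proves (b).

Each element of $\{1,\dots,n\}$ lies in $\binom{n-1}{r-1}$ of the subsets $I$, so
$$\exp\Big(\sum_Ic_I\Big)=\frac{(r!)^N}{\rho}\Big(\frac{\mu_1\cdots\mu_n}{Q}\Big)^{\binom{n-1}{r-1}}\ll H^{-\varepsilon/n^2}.$$
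This proves (a) for a small fixed $\delta>0$ and all large $H$.

**Condition (c).** Let $V_0$ and $B_0$ consist of the first $k$ columns of $V$ and $B$. By Laplace expansion and $\det V=\pm1$, the entries in the last row of $U^{-1}$ are, up to sign, the $k\times k$ minors of $V_0$. We show that one of them is large.

The matrix $B_0$ has rank $k$. Its first row is nonzero, because $L$ vanishes at no nonzero integer vector. So $B_0$ has a nonzero $k\times k$ minor that uses the first row. Its absolute value is at most $k!\,\mu_1\cdots\mu_k\ll Q^{k/n}$.

The first row of $B_0$ is $Q\sum_i\alpha_i\,(\text{row }i\text{ of }V_0)$, and its other rows are those of $V_0$. By linearity in the first row, our minor equals $Q\,L(y)$, where each $y_i$ is zero or, up to sign, a $k\times k$ minor of $V_0$. Hence
$$0<|L(y)|\ll Q^{k/n-1}\le Q^{-1/n}\le1/H.$$
Now (9) gives $\|y\|\gg H^{1/g}$. After decreasing $\delta$ if necessary, this proves (c) for all large $H$.

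Thus (a), (b) and (c) hold with fixed $W$ and $\delta$ for arbitrarily large $h$, contradicting Proposition 2. This proves Theorem B, and with it Theorem A. ∎
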